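\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mtA}{Theorem \ref{WC}}
\newtheorem*{mtB}{Theorem \ref{Red}}
\newtheorem*{mtC}{Theorem \ref{QL}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\bM}{\mathbf M}
\newcommand{\bt}{\mathbf t}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\vir}{\mathrm{vir}}
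\newcommand{\red}{\mathrm{red}}
\newcommand{\rad}{\mathrm{rad}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator*{\Res}{Res}

\title[Elliptic Singularities and Genus One Invariants]{Elliptic Singularities, Reduced Invariants and Quantum Lefschetz in Genus One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the descendant invariants of the Smyth--Viscardi spaces of $m$-stable genus one maps, for every $m$ and every smooth projective target. They differ from the Gromov--Witten invariants by a truncated logarithm of the $J$-function. We deduce that the primary invariants stabilize to Zinger's reduced invariants, and we settle a conjecture of Battistella, Carocci and Manolache on cuspidal maps to threefolds. We also obtain a closed quantum Lefschetz formula in genus one, valid for any ample vector bundle on any smooth projective variety.
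\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}

Let $X$ be a smooth complex projective variety of dimension $r$. For each $m\geq 0$, Viscardi's space $\Mb^{(m)}_{1,n}(X,\beta)$ compactifies the space of maps from elliptic curves to $X$. It forbids contracted genus one subcurves with at most $m$ special points, and allows elliptic singularities with at most $m$ branches in their place. The case $m=0$ gives stable maps, and $m=1$ gives \emph{cuspidal} maps. We determine how the invariants of these spaces depend on $m$. Full definitions are in Section \ref{sec:Background}.

Let $\bt(z)=\sum_{a\geq 0}t_az^a$ with $t_a\in H^{\mathrm{even}}(X,\mathbb Q)$, and write $\bt(\psi_i)=\sum_a\psi_i^a\ev_i^*t_a$. The $m$-stable potential and Givental's $J$-function are
\begin{align}
\cF^{(m)}&=\sum_{\beta,n}\frac{q^\beta}{n!}\int_{[\Mb^{(m)}_{1,n}(X,\beta)]^{\vir}}\prod_{i=1}^n\bt(\psi_i),\label{eq:F}\\
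J(z)&=z+\bt(-z)+\sum_{\beta,n}\frac{q^\beta}{n!}\,\ev_{0*}\left(\frac{\prod_{i=1}^n\bt(\psi_i)}{z-\psi_0}\cap[\Mb_{0,1+n}(X,\beta)]^{\vir}\right).\label{eq:J}
\end{align}
The first sum is over the \emph{$m$-stable indices}, those with $\beta\neq0$ or $n>m$. The second is over indices with $\beta\neq 0$ or $n\geq 2$. Both series are formal in $q$ and in the coordinates of $\bt$, and each coefficient of $J$ is a Laurent polynomial in $z$. We write $[z^a]$ for the coefficient of $z^a$, and set
\[
e_z(V)=\sum_{i\geq0}c_i(V)z^{\rk V-i},\qquad \log_{\leq m}(1+U)=\sum_{k=1}^m\frac{(-1)^{k-1}}{k}U^k.
\]

\begin{mtA}
For all $X$ and $m$, the following identity holds in all $m$-stable indices:
\[
\cF^{(m)}=\cF^{(0)}+\frac1{24}\,[z^0]\int_Xe_z(T_X)\,\log_{\leq m}\frac{J(z)}{z}.
\]
\end{mtA}

Our second result concerns Zinger's reduced invariants $\langle\gamma_1,\dots,\gamma_n\rangle^{\red}_\beta$. There are two natural ways to impose the conditions $\gamma_i$ on an $m$-stable map. One may use marked points, or one may work on the unmarked space, with universal curve $\pi$ and universal map $f$:
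\[
\langle\gamma_1,\dots,\gamma_n\rangle^{(m)}_\beta=\int_{[\Mb^{(m)}_{1,n}(X,\beta)]^{\vir}}\prod_i\ev_i^*\gamma_i,
\qquad
\{\gamma_1,\dots,\gamma_n\}^{(m)}_\beta=\int_{[\Mb^{(m)}_{1,0}(X,\beta)]^{\vir}}\prod_i\pi_*f^*\gamma_i.
\]
In the second expression we take the $\gamma_i$ to be Chow classes. The two agree for $m=0$.

\begin{mtB}
Let $\beta\neq0$.
\begin{enumerate}
\item If $m\geq r-1$, then $\langle\gamma_1,\dots,\gamma_n\rangle^{(m)}_\beta=\langle\gamma_1,\dots,\gamma_n\rangle^{\red}_\beta$.
\item If $m\geq\lfloor r/2\rfloor$, then $\{\gamma_1,\dots,\gamma_n\}^{(m)}_\beta=\langle\gamma_1,\dots,\gamma_n\rangle^{\red}_\beta$.
\item For every $r\geq3$, the equality in (1) fails for $X=\PP^r$ and $m=r-2$.
\end{enumerate}
\end{mtB}

Battistella, Carocci and Manolache conjectured that the cuspidal and reduced invariants of any smooth projective threefold agree, with arbitrary insertions \cite[Conjecture 1 of the arXiv version]{BCM}. They proved this for the quintic. Part (2) proves the conjecture for all threefolds when the insertions are imposed on the unmarked space. When they are imposed by marked points, the conjecture is false, and Corollary \ref{Threefolds} gives the exact discrepancy.

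Finally, let $V$ be a vector bundle on $X$ and $s$ a variable. Define $\cF_V$ by inserting $e_s(R\pi_*f^*V)$ in the integrals of $\cF^{(0)}$, and $J_V$ by inserting $e_s(R\pi_*f^*V-\ev_0^*V)$ in the push-forwards of $J$. These twisted series are computed from the Gromov--Witten theory of $X$ by the theorem of Coates and Givental \cite{CG}.

\begin{mtC}
Let $V$ be ample, and let $\iota:Y\to X$ be the zero locus of a transversal section. Let $\cF_Y$ be the genus one descendant potential of $Y$, with insertion $\iota^*\bt$ and with curve classes pushed forward to $X$. In all degrees $\beta\neq0$,
\[
\cF_Y=\lim_{s\to0}\left(\cF_V-\frac1{24}\Res_{z=-s}\int_X\frac{e_s(V)\,e_z(T_X)}{e_{s+z}(V)}\,\log\frac{J_V(z)}{z}\,\frac{dz}{z}\right).
\]
Each coefficient of the expression in parentheses is a polynomial in $s$.
\end{mtC}

No torus action, GIT presentation or semisimplicity is assumed for $X$.

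\subsection{Context and motivation}

In genus zero, the invariants of a complete intersection of ample divisors are Euler class integrals over the space of maps to the ambient variety. This fails in genus one, because a stable map may contract an elliptic subcurve. Zinger \cite{Zin09a} used symplectic methods to define reduced invariants, which discard the contribution of such maps. For complete intersections in projective space they are again Euler class integrals \cite{LZ}, and can be computed on the desingularization of Vakil and Zinger \cite{VZ}. Together with Zinger's comparison of standard and reduced invariants \cite{Zin08}, this led to the genus one mirror theorems of \cite{Zin09b,Pop}.

Algebraic proofs of the comparison were given by Chang and Li \cite{CL} for the quintic, and by Lee and Oh \cite{LO} for complete intersections of low dimension. Coates and Manolache \cite{CM} split the genus one virtual class of an arbitrary target into components, and derived a comparison for Calabi--Yau threefolds.

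A second approach changes the source curves. Smyth \cite{Smy11} compactified $\mathcal M_{1,n}$ using elliptic singularities, and later found recursions for the $\psi$ integrals on his spaces \cite{Smy19}. Viscardi \cite{Vis} extended the construction to maps. His spaces have a modular description and a perfect obstruction theory for every target, so it is natural to ask what their invariants are. The paper \cite{BCM} answers this for $m=1$ and the quintic threefold, using $p$-fields and local equations. Ranganathan, Santos-Parker and Wise \cite{RSW} connected the two approaches. They showed that both Smyth's spaces and the Vakil--Zinger space arise from contracting a disc in the dual graph of a logarithmic curve.

We let the radius of this disc vary. The result is a proper stack with a $\Gm$-action, whose fixed loci are a model of the space of stable maps, a model of the space of $m$-stable maps, and spaces built from genus zero maps. This is a master space, in the sense of the wall-crossing arguments of Zhou \cite{Zho} and Nesterov \cite{Nes}; see \cite{GZZ} for a recent application of that technique in genus one. The contraction of \cite{RSW} supplies the family of curves. Since the whole construction takes place over a smooth base, we never have to analyze deformations of elliptic singularities.

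The coefficients of the logarithm already occur in Zinger's comparison formula, and he sums them to a logarithm for Calabi--Yau hypersurfaces \cite{Zin08}. Theorem \ref{WC} identifies the $k$-th term of the series with the passage from $(k-1)$-stability to $k$-stability. We use Zinger's formula only in Theorem \ref{Red}, to recognize his symplectic invariants.

There are other approaches to quantum Lefschetz in positive genus. They include quasimaps \cite{KL}, the localization algorithm of Fan and Lee \cite{FL}, and the logarithmic gauged linear sigma model \cite{CJR}. We do not know of an earlier closed formula in the generality of Theorem \ref{QL}.

\subsection{Structure of the paper}
Section \ref{sec:Background} reviews $m$-stable maps, radial alignments and Zinger's formula. Section \ref{sec:WC} proves the wall-crossing formula and applies it to reduced invariants. Section \ref{sec:QL} proves the quantum Lefschetz formula and specializes it to hypersurfaces.

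\section{Background}\label{sec:Background}

\subsection{The moduli spaces of $m$-stable maps}
An \emph{elliptic $k$-fold point} is a cusp for $k=1$, a tacnode for $k=2$, and a union of $k$ general lines through the origin of $\mathbb C^{k-1}$ for $k\geq3$. A connected reduced Gorenstein curve of genus one has a unique minimal subcurve of genus one, its \emph{core}. The core has trivial dualizing sheaf. The rest of the curve consists of nodal rational trees, each attached to the core at one node \cite{Smy11}.

\begin{definition}[\cite{Vis}]\label{def:stable}
Let $C$ be a connected reduced projective curve of arithmetic genus one, with $n$ distinct smooth marked points. A map $f:C\to X$ is \emph{$m$-stable} if:
\begin{enumerate}
\item the singularities of $C$ are nodes and elliptic $k$-fold points with $k\leq m$;
\item for each connected contracted subcurve $E$ of genus one, the number of markings on $E$ plus the number of points of $E\cap\overline{C\setminus E}$ exceeds $m$;
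\item no nonzero vector field on $C$ vanishes at the markings and on all non-contracted components.
\end{enumerate}
\end{definition}

These maps form a proper Deligne--Mumford stack $\Mb^{(m)}_{1,n}(X,\beta)$; see \cite[Theorem 3.6]{Vis} and \cite[Section 2]{BCM}. When $X$ is a point, it is Smyth's space $\Mb_{1,n}(m)$.

Fix an $m$-stable index $(\beta,n)$. A \emph{weighted curve} has an effective curve class of $X$ assigned to each component, with total $\beta$; the weights add when components merge \cite{Cos}. Definition \ref{def:stable} makes sense for weighted curves if ``contracted'' is read as ``of weight zero''. Let $\fM^{(m)}$ be the stack of $m$-stable weighted curves. It is \'etale over the stack of the underlying pointed curves. Smooth curves are dense in it, so it has pure dimension $n$. The virtual class of $\Mb^{(m)}_{1,n}(X,\beta)$ is defined by the obstruction theory $(R\pi_*f^*T_X)^\vee$ relative to $\fM^{(m)}$ \cite{BF}.

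We will change the base of such obstruction theories using the following result.

\begin{theorem}[\cite{Cos,HW}]\label{Costello}
Let $\mathfrak B'\to\mathfrak B$ be a proper birational morphism of Deligne--Mumford type between pure-dimensional Artin stacks. Let $M$ be a Deligne--Mumford stack with a perfect obstruction theory relative to $\mathfrak B$. Then the induced virtual class of $M\times_{\mathfrak B}\mathfrak B'$ pushes forward to $[M]^{\vir}$.
\end{theorem}

\subsection{Radial alignments and contractions}
We follow \cite[Section 3]{RSW}. Consider a logarithmic curve of genus one. Each edge of its dual graph has a length in the characteristic monoid of the base. For a vertex $v$, let $d(v)$ be the length of the path from the core to $v$. The curve is \emph{radially aligned} if the elements $d(v)$ are totally ordered. We list their distinct values as
\[
0=\rho_0<\rho_1<\dots<\rho_p.
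\]

Let $S$ be the stack of radially aligned $0$-stable weighted curves. It is smooth, and $S\to\fM^{(0)}$ is a logarithmic modification; in particular this map is proper, representable and birational. At each point of $S$, the characteristic monoid is freely generated by the differences $\rho_i-\rho_{i-1}$ and the lengths of the edges of the core. For $\beta=0$ we write $S=\Mb^{\rad}_{1,n}$.

\begin{theorem}[{\cite[Sections 3.5--3.7]{RSW}; see also \cite{Boz}}]\label{Contraction}
Let $C$ be a family of radially aligned curves. Let $\delta$ be a section of the characteristic sheaf of the base that is comparable with every $d(v)$. Then there are morphisms
\[
C\longleftarrow\widetilde C\xrightarrow{\ \tau\ }C_\delta
\]
of flat families of pointed reduced Gorenstein curves of genus one, compatible with base change. The curve $\widetilde C$ is obtained by inserting a rational component wherever an edge or leg crosses the circle of radius $\delta$. On a fiber with $\delta\neq0$, the map $\tau$ contracts the components with $d(v)<\delta$ to an elliptic $k$-fold point, where $k$ is the number of edges of $\widetilde C$ reaching the circle from inside. Elsewhere $\tau$ is an isomorphism.
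\end{theorem}

We only use this when the base is smooth, the general fiber of $C_\delta$ is smooth, and all components with $d(v)<\delta$ have weight zero. The total space of $C_\delta$ is then Cohen--Macaulay and regular in codimension one. Hence it is normal, and $\cO_{C_\delta}=\tau_*\cO_{\widetilde C}$. It follows that auxiliary markings, added locally outside the open disc to stabilize the curve, do not affect $C_\delta$. It also follows that a group action preserving $C$ and $\delta$ lifts to $C_\delta$.

For $1\leq i\leq p$, let $k_i$ be the number of edges and legs crossing the annulus between $\rho_{i-1}$ and $\rho_i$. Call this annulus \emph{$m$-unstable} if $k_i\leq m$ and all vertices with $d(v)\leq\rho_{i-1}$ have weight zero. A rational vertex of weight zero outside the core has at least two outgoing edges or legs. So the $m$-unstable annuli are those with $1\leq i\leq j$, for some $j\geq0$. Put $\delta_m=\rho_j$. Under generization some annuli collapse, and the others keep their type. Thus $\delta_m$ is a global section of the characteristic sheaf of $S$.

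For $\beta=0$, the curve $C_{\delta_m}$ is $m$-stable and defines a morphism $\Mb^{\rad}_{1,n}\to\Mb_{1,n}(m)$ \cite[Section 3]{RSW}. We need the weighted version.

\begin{lemma}\label{Proper}
The curve $C_{\delta_m}$ defines a proper birational morphism $S\to\fM^{(m)}$ of Deligne--Mumford type.
\end{lemma}

\begin{proof}
Add $n'$ extra markings to a weighted curve, with at least $m+3$ on each component of nonzero weight and none on the other components. The weighted curve is $m$-stable exactly when the resulting unweighted curve is. For an aligned curve, the $m$-unstable annuli before and after this operation are the same. Hence $C_{\delta_m}$ is $m$-stable by the unweighted case.

Let $\fM'$ be the stack of $m$-stable weighted curves with such a choice of $n'$ markings. As $n'$ varies, these stacks form a smooth cover of $\fM^{(m)}$. We claim that
\[
S\times_{\fM^{(m)}}\fM'\;\cong\;\Mb^{\rad}_{1,n+n'}\times_{\Mb_{1,n+n'}(m)}\fM'.
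\]
On the left, the extra markings lie where $C_{\delta_m}$ is isomorphic to $C$, so they lift to $C$. On the right, an inserted component carries at most one marking, so it has weight zero and carries no extra marking. The weights and the extra markings therefore lift to the components of $C$ outside the open disc, and forgetting the extra markings gives the inverse map.

The right side is proper and of Deligne--Mumford type over $\fM'$. Finally, $S\to\fM^{(m)}$ is an isomorphism over the locus of smooth curves.
\end{proof}

A section $\alpha$ of the characteristic sheaf determines a line bundle $\cO(\alpha)$ with a section. On $S$, this is the line bundle of the corresponding boundary divisor. We also write $\alpha$ for its first Chern class. Let $\EE$ be the Hodge line bundle of the nodal curve, and let $\lambda=c_1(\EE)$.

Let $a$ be a marking, or the inner branch of a separating node that persists in the family. Write $d(a)$ for the distance of its vertex from the core. A nonzero regular differential vanishes at $a$ to first order in the smoothing parameter of each node between $a$ and the core. For a node with branches $a$ and $b$, the line bundle of its length is $T_a\otimes T_b$. This gives natural isomorphisms
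\begin{equation}\label{eq:lines}
T_a^\vee\cong\EE\otimes\cO(d(a)),\qquad T_b\cong\EE\otimes\cO(d(b)),
\end{equation}
where $b$ is the outer branch of a separating node.

\subsection{Reduced invariants}
Take $\bt(z)=\gamma$ constant in $z$. Let $\cF^{\red}$ be the generating series of Zinger's reduced invariants with $\beta\neq0$. Evaluating the degree zero terms of \eqref{eq:J} gives
\begin{equation}\label{eq:P}
\frac{J(z)}z=e^{\gamma/z}+P(z),\qquad
P(z)=\sum_{\beta\neq0,\,n}\frac{q^\beta}{n!}\,\ev_{0*}\left(\frac{\prod_{i=1}^n\ev_i^*\gamma}{z(z-\psi_0)}\cap[\Mb_{0,1+n}(X,\beta)]^{\vir}\right).
\end{equation}
Define $\widetilde P$ in the same way, with $\psi_0$ replaced by its pull-back from $\Mb_{0,1}(X,\beta)$. Both $P$ and $\widetilde P$ are $O(z^{-2})$.

\begin{theorem}[{\cite[Theorems 1A and 1B]{Zin08}, without descendants}]\label{Zinger}
In degrees $\beta\neq0$,
\[
\cF^{\red}-\cF^{(0)}=\frac1{24}[z^0]\int_Xe_z(T_X)\log\bigl(1+e^{-\gamma/z}P\bigr)
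=\frac1{24}[z^0]\int_Xe_z(T_X)\log\bigl(1+\widetilde P\bigr).
\]
\end{theorem}

Zinger writes the difference $\cF^{(0)}-\cF^{\red}$ as a sum over unordered $\ell$-tuples of nonconstant rational maps through a common point. In Theorem 1A, a term with $j$ insertions placed at that point has coefficient $(-1)^{\ell+j}\ell^j(\ell-1)!/24$, and summing over $j$ gives the factor $e^{-\ell\gamma/z}$. In Theorem 1B no insertion is placed there, and the coefficient is $(-1)^\ell(\ell-1)!/24$. The standard invariants in his formula agree with the algebraic ones by \cite{LT}.

\section{Wall-crossing for $m$-stable maps}\label{sec:WC}

In this section we prove the wall-crossing formula and use it to compare $m$-stable and reduced invariants.

\begin{theorem}\label{WC}
For all $X$ and $m$, the following identity holds in all $m$-stable indices:
\[
\cF^{(m)}=\cF^{(0)}+\frac1{24}\,[z^0]\int_Xe_z(T_X)\,\log_{\leq m}\frac{J(z)}{z}.
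\]
\end{theorem}

We first work out the formula in two cases where it can be checked independently.

\begin{example}\label{ex:CY}
For $m=1$ and $\beta\neq0$, the theorem says that a cuspidal invariant exceeds the standard one by a genus zero invariant with the additional insertion
\[
\frac1{24}\sum_{i=0}^{r-2}\psi_0^{r-2-i}\ev_0^*c_i(T_X).
\]
On a Calabi--Yau threefold with no markings, the dilaton equation evaluates this as $-N_{0,\beta}/12$, where $N_{0,\beta}$ is the genus zero invariant. For the quintic, this agrees with \cite{BCM} and \cite{LZ}.
\end{example}

\begin{example}\label{ex:point}
Let $X$ be a point and $\bt(z)=t_0+t_nz^n$, with $n>m$. Modulo $t_n^2$ and $t_nt_0^n$, we have $J=ze^{t_0/z}+t_n(-z)^n$. The theorem gives
\[
\int_{\Mb_{1,n}(m)}\psi_1^n=\frac1{24}\left(1+\sum_{j=0}^{m-1}(-1)^{n+j}\,j!\,\genfrac\{\}{0pt}{}{n-1}{j}\right),
\]
where the braces are Stirling numbers of the second kind. For $n=5$ and $m=4$, this is $(1+1-14+36)/24=1$. Indeed $\Mb_{1,5}(4)\cong\PP^5$, with $\psi_1$ the hyperplane class \cite{LP}.
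\end{example}

We now construct the master space. Fix an $m$-stable index $(\beta,n)$. Give $\PP^1$, with coordinate $y$, the logarithmic structure of the point $0$, and let $\epsilon$ be the generator of its characteristic sheaf. Let
\[
W\longrightarrow S\times\PP^1
\]
be the logarithmic modification that makes $\epsilon$ comparable with each of $\delta_1,\dots,\delta_m$.

Here is a local description of $W$. Near a point of $S$ where $\delta_m=\rho_j$, the nonzero values among $\delta_1,\dots,\delta_m$ are $\rho_1,\dots,\rho_j$, because $k_1<\dots<k_j$. Let $a_i$ be a local equation for the divisor of $\rho_i-\rho_{i-1}$. Away from $y=\infty$, the stack $W$ is covered by the charts
\begin{equation}\label{eq:charts}
\begin{array}{lll}
\rho_{i-1}\leq\epsilon\leq\rho_i:&y=a_1\cdots a_{i-1}u_i,\quad u_iv_i=a_i&(1\leq i\leq j),\\[2pt]
\rho_j\leq\epsilon:&y=a_1\cdots a_ju_{j+1}.&
\end{array}
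\end{equation}
So $W$ is smooth, and $W\to S$ is a family of chains of rational curves with one node for each $m$-unstable annulus.

The scaling action of $\Gm$ on $\PP^1$ lifts to $W$. Let $w$ be its weight on $T_0\PP^1$. The fixed locus, relative to $S$, has three parts:
\begin{itemize}
\item the section $S_\infty=\{y=\infty\}$, where $\epsilon=0$;
\item the section $S_0=\{u_{j+1}=0\}$, where $\epsilon>\delta_m$;
\item the locus $N$ of nodes $\{u_i=v_i=0\}$, where $\epsilon$ lies strictly inside an $m$-unstable annulus.
\end{itemize}

Put $\delta=\min(\epsilon,\delta_m)$. Theorem \ref{Contraction} gives a $\Gm$-equivariant family of weighted curves $C_\delta\to W$. It restricts to $C$ over $S_\infty$ and to $C_{\delta_m}$ over $S_0$. Let $\bM$ be the stack of points of $W$ together with a map $f:C_\delta\to X$ whose class on each component is the weight of that component.

\begin{lemma}\label{Master}
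The stack $\bM$ is a proper Deligne--Mumford stack.
\end{lemma}

\begin{proof}
The composite $f\circ\tau$ is constant on the inserted components of $\widetilde C$, so it descends to a stable map from $C$. This defines a morphism of finite type
\begin{equation}\label{eq:closed}
\bM\longrightarrow\Mb_{1,n}(X,\beta)\times_{\fM^{(0)}}W.
\end{equation}
The target is a proper Deligne--Mumford stack, since $W\to\fM^{(0)}$ is proper and representable. We show that \eqref{eq:closed} is a closed immersion.

The open set of $C_\delta$ over which $\tau$ is an isomorphism is dense in every fiber. The family is flat with reduced fibers, so this open set is schematically dense after any base change. Hence $f\circ\tau$ determines $f$, and \eqref{eq:closed} is a monomorphism.

It remains to check the valuative criterion. Over a discrete valuation ring, let $g:\widetilde C\to X$ have the prescribed degrees and factor through $C_\delta$ on the generic fiber. We may assume that the special fiber of $C_\delta$ has an elliptic singularity $o$. Then $g$ descends to $C_\delta\setminus\{o\}$. The curve $\tau^{-1}(o)$ is connected of weight zero, so $g$ maps it to a point. Since $\tau$ is proper, there is an affine neighborhood $U$ of $o$ such that $g(\tau^{-1}U)$ lies in an affine open subset of $X$. The scheme $U$ is Cohen--Macaulay of dimension two at $o$. So regular functions on $U\setminus\{o\}$ extend to $U$, and $g$ descends to $C_\delta$.
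\end{proof}

\begin{proof}[Proof of Theorem \ref{WC}]
The stack $\bM$ has the equivariant perfect obstruction theory $(R\pi_*f^*T_X)^\vee$ relative to the smooth stack $W$. We apply virtual localization \cite{GP,AKLPR} to
\[
\int_{[\bM]^{\vir}}\prod_{i=1}^n\bt(\psi_i),
\]
where the $\psi_i$ are the equivariant cotangent classes of $C_\delta$. By Lemma \ref{Master} this integral is a polynomial in $w$. Hence the coefficients of $w^{-1}$ in the fixed point contributions sum to zero. The embedding \eqref{eq:closed} is equivariant, with trivial action on the first factor, so the fixed loci are the preimages of $S_\infty$, $S_0$ and $N$.

\medskip
\noindent\textsc{The two sections.}
Over $S_\infty$ and $S_0$ the action on the curve is trivial. The virtual normal bundles are therefore the normal bundles in $W$, with Euler classes $-w$ and $w-\delta_m$. The two fixed loci, with their obstruction theories, are the base changes to $S$ of $\Mb^{(0)}_{1,n}(X,\beta)$ and $\Mb^{(m)}_{1,n}(X,\beta)$. Write $I^{(m)}$ for the integral of $\prod\bt(\psi_i)$ over the latter space. By Lemma \ref{Proper} and Theorem \ref{Costello},
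\begin{equation}\label{eq:sum}
I^{(m)}-I^{(0)}=-[w^{-1}]\,(\text{contribution of }N).
\end{equation}

\medskip
\noindent\textsc{The geometry of $N$.}
A point of $N$ is an aligned weighted curve with a chosen $m$-unstable annulus. Let $\rho^-<\rho^+$ be its two radii. Cutting the edges that cross the annulus gives:
\begin{itemize}
\item $\ell\geq1$ rooted stable weighted curves of genus zero, the \emph{tails}, with weights $\beta_j$ and marking sets $I_j$;
\item a stable genus one curve of weight zero with $k=\ell+|K|\leq m$ markings, where $K$ is the set of original markings not on a tail.
\end{itemize}
Ordering the tails gives an \'etale cover of degree $\ell!$. Let $N_\xi$ be the part of this cover with discrete data $\xi=(K;(\beta_j,I_j)_{j=1}^\ell)$. It is smooth, and its general point has a smooth genus one component with $\ell$ smooth tails, all at the same distance. All data $\xi$ with $k\leq m$ and stable tails occur.

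Let $\fM_j$ be the stack of the $j$-th tail, and let $T_j$ be the tangent line at its root $b_j$. The inner curve is radially aligned with largest radius $\rho^-$, so it gives a map $N_\xi\to\Mb^{\rad}_{1,k}$. We have $d(b_j)\geq\rho^+$ for all $j$, with equality for some $j$ at each point. By \eqref{eq:lines}, the resulting map
\[
\EE\otimes\cO(\rho^+)\longrightarrow\bigoplus_j\EE\otimes\cO(d(b_j))\cong\bigoplus_jT_j
\]
is the inclusion of a line subbundle. We obtain a morphism
\begin{equation}\label{eq:wall}
N_\xi\longrightarrow\Mb^{\rad}_{1,k}\times\PP\Bigl(\bigoplus_jT_j\Bigr),
\end{equation}
where the second factor is the bundle of lines over $\prod_j\fM_j$.

The morphism \eqref{eq:wall} is proper, because it commutes with the natural maps to $\fM^{(0)}$, over which the source is proper and the target is separated. It is also birational. Indeed, for a smooth inner curve and smooth tails, an alignment with equal distances is a nonzero vector in the smoothing line of each node, up to a common scalar. By \eqref{eq:lines}, these lines are the $\EE^\vee\otimes T_j$.

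Put
\[
x=\lambda+\rho^-,\qquad h=-\lambda-\rho^+,\qquad z=-w-\lambda.
\]
Under \eqref{eq:wall}, the class $x$ comes from $\Mb^{\rad}_{1,k}$, and $h$ comes from $c_1(\cO(1))$. The bundle $\cO(\epsilon)$ restricts to $N$ as the trivial bundle of weight $w$. By \eqref{eq:charts}, the normal bundle of $N$ in $W$ is $\cO(\epsilon-\rho^-)\oplus\cO(\rho^+-\epsilon)$. Its Euler class is
\begin{equation}\label{eq:normal}
(-z-x)(z-h).
\end{equation}

\medskip
\noindent\textsc{The maps over $N$.}
Over $N_\xi$ the circle of radius $\delta=\epsilon$ meets no vertex of $C$. So the core $Z$ of $C_\delta$ consists of the $k$ inserted components, meeting at an elliptic $k$-fold point. Each of them carries one further special point, at distance $\epsilon$. By \eqref{eq:lines}, applied to $\widetilde C$, the cotangent line of $Z$ at that point is $\EE\otimes\cO(\epsilon)$, which has class $-z$. Since $\omega_Z$ is trivial on fibers, evaluation identifies $H^0(Z,\omega_Z)$ with this line. Therefore
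\begin{equation}\label{eq:core}
\psi_i=-z\quad(i\in K),\qquad c_1\bigl(H^1(Z,\cO_Z)\bigr)=z.
\end{equation}

The map $f$ is constant on $Z$. Thus the fixed locus over $N_\xi$ is the base change to $N_\xi$ of
\[
M_\xi=\Mb_{0,\{0\}\sqcup I_1}(X,\beta_1)\times_X\dots\times_X\Mb_{0,\{0\}\sqcup I_\ell}(X,\beta_\ell).
\]
Let $\ev_0:M_\xi\to X$ be the common evaluation, and let $\pi_j$ be the $j$-th tail. For any vector bundle $V$ on $X$, normalizing the $\ell$ nodes on $Z$ gives
\begin{equation}\label{eq:split}
R\pi_*f^*V=\ev_0^*V-\ev_0^*V\otimes H^1(Z,\cO_Z)+\sum_j\bigl(R\pi_{j*}f^*V-\ev_0^*V\bigr)
\end{equation}
in equivariant $K$-theory. Only the second term is moving. For $V=T_X$, the fixed part of the normalization triangle is the usual obstruction theory of $M_\xi$ relative to $\prod\fM_j$. Its virtual class is the Gysin pull-back, along the diagonal $X\to X^\ell$, of the product of the genus zero classes. The moving part is an obstruction bundle with Euler class $\ev_0^*e_z(T_X)$.

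\medskip
\noindent\textsc{The contribution of $N$.}
By \eqref{eq:normal} and \eqref{eq:core}, the integrand over $N_\xi$ is
\[
\frac{\ev_0^*\bigl(e_z(T_X)\,\bt(-z)^{|K|}\bigr)\prod_{i\notin K}\bt(\psi_i)}{(-z-x)(z-h)}.
\]
This is a Laurent polynomial in $z$ whose coefficients do not involve $w$. The coefficient of $w^{-1}$ in $z^a=(-w-\lambda)^a$ is $-1$ for $a=-1$, and $0$ otherwise. So in \eqref{eq:sum} we may replace $-[w^{-1}]$ by $[z^{-1}]$ and treat $z$ as a formal variable.

We push forward along \eqref{eq:wall} using Theorem \ref{Costello}. Set $\nu_k=\int_{\Mb^{\rad}_{1,k}}x^k$, and let $\psi_{0,j}=-c_1(T_j)$. Integration over $\Mb^{\rad}_{1,k}$ and over the fibers of the projective bundle gives, respectively,
\[
\frac1{-z-x}\longmapsto\frac{(-1)^{k-1}\nu_k}{z^{k+1}},\qquad
\frac1{z-h}\longmapsto\prod_{j=1}^\ell\frac1{z-\psi_{0,j}}.
\]
Suppressing the genus zero virtual classes from the notation, we obtain
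\begin{equation}\label{eq:explicit}
I^{(m)}-I^{(0)}=\sum_\xi\frac{(-1)^{k-1}\nu_k}{\ell!}\,[z^k]\int_Xe_z(T_X)\,\bt(-z)^{|K|}\prod_{j=1}^\ell\ev_{0*}\left(\frac{\prod_{i\in I_j}\bt(\psi_i)}{z-\psi_{0,j}}\right).
\end{equation}

\medskip
\noindent\textsc{The constants.}
The argument so far applies equally with a different insertion at each marking. Take $X$ to be a point, $n=k$ and $m=k-1$, and insert $\psi_1\cdots\psi_k$. Every tail integral in \eqref{eq:explicit} vanishes, since $\dim\Mb_{0,\{0\}\sqcup I_j}<|I_j|$. Every annulus is $(k-1)$-unstable, so $\delta_{k-1}$ is the largest radius. By \eqref{eq:lines}, each $\psi_i$ of $C_{\delta_{k-1}}$ then equals $x$. The dilaton equation gives
\[
\nu_k=\int_{\Mb_{1,k}}\psi_1\cdots\psi_k=\frac{(k-1)!}{24},
\]
in agreement with \cite{Smy19}.

\medskip
\noindent\textsc{Summation.}
Multiply \eqref{eq:explicit} by $q^\beta/n!$ and sum. Let $A=J(z)-z-\bt(-z)$. The terms with given $\ell$ and $|K|$ assemble into
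\[
\frac{(-1)^{k-1}(k-1)!}{24}\,[z^k]\int_Xe_z(T_X)\,\frac{\bt(-z)^{|K|}}{|K|!}\,\frac{A^\ell}{\ell!}.
\]
We may include the terms with $\ell=0$, since they only affect indices with $\beta=0$ and $n=k\leq m$. By the binomial theorem, the terms with $\ell+|K|=k$ sum to
\[
\frac{(-1)^{k-1}}{24\,k}\,[z^0]\int_Xe_z(T_X)\left(\frac{J(z)}z-1\right)^k.
\]
Summing over $1\leq k\leq m$ completes the proof.
\end{proof}

The same proof accommodates two further kinds of insertion. Let $\cF_V^{(m)}$ be the potential \eqref{eq:F} with $e_s(R\pi_*f^*V)$ inserted, so that $\cF_V=\cF_V^{(0)}$.

\begin{proposition}\label{Twisted}
The following hold in all $m$-stable indices.
\begin{enumerate}
\item Let $\gamma$ be a formal linear combination of Chow classes on $X$. Theorem \ref{WC} remains true if $\exp(\pi_*f^*\gamma)$ is inserted in the integrals of \eqref{eq:F} and the push-forwards of \eqref{eq:J}.
\item For any vector bundle $V$ on $X$,
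\[
\cF_V^{(m)}=\cF_V+\frac1{24}\Res_{z=0}\int_X\frac{e_s(V)\,e_z(T_X)}{e_{s+z}(V)}\,\log_{\leq m}\frac{J_V(z)}z\,\frac{dz}z.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Both classes are defined equivariantly on $\bM$, and their restrictions over $S_\infty$ and $S_0$ do not involve $w$. It remains to restrict them over $N_\xi$.

Since $f$ is constant on $Z$, the class $\pi_*f^*\gamma$ is the sum of the classes $\pi_{j*}f^*\gamma$. This proves (1). For (2), expand in powers of $1/s$ and treat each coefficient separately. By \eqref{eq:core} and \eqref{eq:split}, the inserted class restricts to
\[
\ev_0^*\left(\frac{e_s(V)}{e_{s+z}(V)}\right)\prod_je_s\bigl(R\pi_{j*}f^*V-\ev_0^*V\bigr).
\]
The product over $j$ replaces $J$ by $J_V$. The expansion of the first factor in $1/s$ is its Taylor expansion at $z=0$.
\end{proof}

\subsection{Applications}

For primary insertions, only boundedly many terms of the logarithm contribute.

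\begin{theorem}\label{Red}
Let $\beta\neq0$.
\begin{enumerate}
\item If $m\geq r-1$, then $\langle\gamma_1,\dots,\gamma_n\rangle^{(m)}_\beta=\langle\gamma_1,\dots,\gamma_n\rangle^{\red}_\beta$.
\item If $m\geq\lfloor r/2\rfloor$, then $\{\gamma_1,\dots,\gamma_n\}^{(m)}_\beta=\langle\gamma_1,\dots,\gamma_n\rangle^{\red}_\beta$.
\item For every $r\geq3$, the equality in (1) fails for $X=\PP^r$ and $m=r-2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\bt=\gamma$ and put $U=J/z-1$. By \eqref{eq:P}, the degree zero part of $U$ is $O(z^{-1})$ and the rest is $O(z^{-2})$. So the part of $U^k$ with $\beta\neq0$ is $O(z^{-k-1})$. Since $e_z(T_X)$ has degree $r$ in $z$, the terms of the logarithm with $k\geq r$ contribute nothing. For $m\geq r-1$ we may therefore replace $\log_{\leq m}(J/z)$ in Theorem \ref{WC} by
\[
\log\frac Jz=\frac\gamma z+\log\bigl(1+e^{-\gamma/z}P\bigr).
\]
The first summand has $\beta=0$. Part (1) now follows from the first formula of Theorem \ref{Zinger}.

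For (2), apply Proposition \ref{Twisted}(1) with $\bt=0$. For stable maps of nonzero degree, the forgetful morphism is the universal curve and pulls back the virtual class. Hence the modified $\cF^{(0)}$ is the usual primary potential, and the modified $J/z$ is $1+\widetilde P$. Since $\widetilde P^k=O(z^{-2k})$, the terms with $2k>r$ contribute nothing. Now use the second formula of Theorem \ref{Zinger}.

For (3), the part of $U^{r-1}$ with $\beta\neq0$ is $(r-1)(\gamma/z)^{r-2}P+O(z^{-r-1})$. Extracting the term $k=r-1$ and polarizing in $\gamma$, we find
\begin{equation}\label{eq:last}
\langle\gamma_1,\dots,\gamma_n\rangle^{\red}_\beta-\langle\gamma_1,\dots,\gamma_n\rangle^{(r-2)}_\beta
=\frac{(-1)^r(r-2)!}{24}\sum_{|K|=r-2}\Bigl\langle\prod_{i\in K}\gamma_i,\ (\gamma_i)_{i\notin K}\Bigr\rangle_{0,\beta}.
\end{equation}
Let $\beta$ be the class of a line in $\PP^r$, and $H$ the hyperplane class. Insert $H^r$, $H^3$ and $r-2$ copies of $H$. All the genus zero invariants in \eqref{eq:last} are nonnegative, and one of them is $\langle H^{r-2},H^r,H^3\rangle_{0,\beta}=1$.
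\end{proof}

Setting $r=3$ in part (2) and in \eqref{eq:last} settles both readings of the conjecture of \cite{BCM}.

\begin{corollary}\label{Threefolds}
For every smooth projective threefold and every $\beta\neq0$,
\begin{align*}
\{\gamma_1,\dots,\gamma_n\}^{(1)}_\beta&=\langle\gamma_1,\dots,\gamma_n\rangle^{\red}_\beta,\\
\langle\gamma_1,\dots,\gamma_n\rangle^{(1)}_\beta&=\langle\gamma_1,\dots,\gamma_n\rangle^{\red}_\beta+\frac n{24}\langle\gamma_1,\dots,\gamma_n\rangle_{0,\beta}.
\end{align*}
In particular, the unmarked cuspidal and reduced invariants of every Calabi--Yau threefold agree.
\end{corollary}

\begin{example}
Consider degree one maps to $\PP^3$ through two distinct points. The reduced invariant is zero, so the corollary says that the marked cuspidal invariant is $1/12$. We can see this directly.

A $1$-stable map satisfying the constraints consists of the line through the two points and a contracted genus one curve. By stability that curve carries a marking, so it lies over one of the two points. The space of such maps is two copies of $\Mb_{1,2}(1)$, the weighted projective plane $\PP(2,3,4)$. The obstruction bundle is the dual Hodge bundle tensored with the two-dimensional normal space of the line. Each copy contributes $1/(2\cdot3\cdot4)=1/24$.
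\end{example}

\section{Quantum Lefschetz in genus one}\label{sec:QL}

In this section $V$ is an ample vector bundle on $X$, and $\iota:Y\to X$ is the zero locus of a transversal section. Fix an ample divisor $H$ on $X$. We first show that the Euler class formula, which fails for stable maps, holds for $m$-stable maps once $m$ is large.

\begin{lemma}\label{Vanishing}
Let $\beta\neq0$ and $m\geq n+H\cdot\beta$. Then $R\pi_*f^*V$ is a vector bundle on $\Mb^{(m)}_{1,n}(X,\beta)$, and
\[
\sum_{\iota_*\beta'=\beta}\iota_*[\Mb^{(m)}_{1,n}(Y,\beta')]^{\vir}=e(\pi_*f^*V)\cap[\Mb^{(m)}_{1,n}(X,\beta)]^{\vir}.
\]
\end{lemma}

\begin{proof}
Let $f:C\to X$ be $m$-stable, with core $Z$. Each tree attached to $Z$ contains a marking or a non-contracted component. So $Z$ has at most $n+H\cdot\beta\leq m$ markings and attaching points, and it is not contracted.

The bundle $f^*V$ is globally generated on each component of a tree $R$ attached at $p$. Hence $H^1(R,f^*V(-p))=0$, and
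\[
H^1(C,f^*V)=H^1(Z,f^*V)=H^0(Z,f^*V^\vee)^\vee,
\]
where the last equality uses that $\omega_Z$ is trivial. By ampleness, a section of $f^*V^\vee$ vanishes on each non-contracted component of $Z$. It is constant on each contracted component. Since $Z$ is connected, the section is zero. This proves the first claim.

The $m$-stable maps to $Y$ form the zero locus of the induced section of $\pi_*f^*V$. The sequence $0\to T_Y\to\iota^*T_X\to\iota^*V\to0$ makes the obstruction theories relative to $\fM^{(m)}$ compatible. The second claim follows from functoriality of virtual classes \cite{KKP,Man}.
\end{proof}

\begin{theorem}\label{QL}
Let $\cF_Y$ be the genus one descendant potential of $Y$, with insertion $\iota^*\bt$ and with curve classes pushed forward to $X$. In all degrees $\beta\neq0$,
\[
\cF_Y=\lim_{s\to0}\left(\cF_V-\frac1{24}\Res_{z=-s}\int_X\frac{e_s(V)\,e_z(T_X)}{e_{s+z}(V)}\,\log\frac{J_V(z)}{z}\,\frac{dz}{z}\right).
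\]
Each coefficient of the expression in parentheses is a polynomial in $s$.
\end{theorem}

\begin{proof}
We begin with the genus zero statement (see \cite{KKP,Coa}). In genus zero, $R\pi_*f^*V-\ev_0^*V$ is the class of the vector bundle of sections of $f^*V$ vanishing at the marking $0$. So the coefficients of $J_V$ are polynomial in $s$. Inside $\ev_0^{-1}(Y)$, the maps to $Y$ are cut out by a section of this bundle. Functoriality of virtual classes gives
\begin{equation}\label{eq:g0}
\iota^*J_V\big|_{s=0}=J_Y,
\end{equation}
where $J_Y$ is the $J$-function of $Y$, with the same conventions as $\cF_Y$.

Fix a monomial of degree $\beta\neq0$ in $q$ and degree $n$ in $\bt$. All the identities below concern the coefficient of this monomial. Choose $m\geq n+H\cdot\beta$. The series $J_V/z-1$ and $J_Y/z-1$ have no constant term in $(q,\bt)$, so $\log_{\leq m}$ may be replaced by $\log$. Put
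\[
\Phi=\frac1z\int_X\frac{e_s(V)\,e_z(T_X)}{e_{s+z}(V)}\,\log\frac{J_V(z)}z.
\]
The chosen coefficient of $\Phi$ lies in $\mathbb Q[s,z,z^{-1},(s+z)^{-1}]$. Let $R_0$ and $R_{-s}$ be the residues of $\Phi\,dz$ at $z=0$ and $z=-s$.

The sum $R_0+R_{-s}$ is the coefficient of $z^{-1}$ in the expansion of $\Phi$ at $z=\infty$, so it is a polynomial in $s$. At $s=0$, the factor $e_s(V)$ becomes the class of $Y$, and $e_z(T_X)/e_z(V)$ restricts to $e_z(T_Y)$. By \eqref{eq:g0} and Theorem \ref{WC} for $Y$,
\begin{equation}\label{eq:Y}
\cF^{(m)}_Y=\cF_Y+\frac1{24}(R_0+R_{-s})\big|_{s=0}.
\end{equation}
On the other hand, Proposition \ref{Twisted}(2) says that $\cF_V^{(m)}=\cF_V+R_0/24$. Therefore
\[
\cF_V-\frac1{24}R_{-s}=\cF_V^{(m)}-\frac1{24}(R_0+R_{-s}).
\]
By Lemma \ref{Vanishing}, $\cF_V^{(m)}$ is a polynomial in $s$ with value $\cF_Y^{(m)}$ at $s=0$. So the right side is a polynomial in $s$, and by \eqref{eq:Y} its value at $s=0$ is $\cF_Y$.
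\end{proof}

\subsection{Applications}

For a line bundle $L$ we have $e_{s+z}(L)=s+z+c_1(L)$, and taking the residue amounts to a substitution.

\begin{corollary}\label{Hyper}
Let $Y\subset X$ be a smooth ample divisor and $L=\cO(Y)$. In all degrees $\beta\neq0$,
\[
\cF_Y=\lim_{s\to0}\left(\cF_L+\frac1{24}\int_X\left.\left(e_z(T_X)\log\frac{J_L(z)}z\right)\right|_{z=-s-c_1(L)}\right).
\]
\end{corollary}

\begin{example}
Let $X=\PP^1$ with point class $H$, and let $L=\cO(a)$ with $a\geq1$. Take degree one and no markings. Since $Y$ is finite, the formula should give zero.

The space $\Mb_{1,0}(\PP^1,1)=\Mb_{1,1}\times\PP^1$ is smooth of the expected dimension. On it, $R\pi_*f^*L=\cO^{a+1}-\EE^\vee\boxtimes L$. The coefficient of $q$ in $\cF_L$ is therefore
\[
\int_{\Mb_{1,1}\times\PP^1}\frac{s^{a+1}}{s+aH-\lambda}=-\frac{a\,s^{a-2}}{12}.
\]
On $\Mb_{0,1}(\PP^1,1)=\PP^1$ we have $\psi_0=-2H$, and the sections of $L$ vanishing at the marking form the bundle $\cO(-1)^{\oplus a}$. So the coefficient of $q$ in $J_L/z$ is $(s-H)^a/(z(z+2H))$. Since $e_z(T_X)=z+2H$, the correction term is
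\[
\frac1{24}\int_{\PP^1}\frac{(s-H)^a}{-s-aH}=\frac{a\,s^{a-2}}{12}.
\]
The two terms cancel, as required. For $a=1$, neither has a limit at $s=0$ on its own.
\end{example}

\end{document}
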